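\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqt}{\mathbf{F}_q^{\times}}
\newcommand{\bFq}{\overline{\mathbf{F}}_q}
\newcommand{\bQl}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\mcA}{\mathscr{A}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcG}{\mathscr{G}}
\newcommand{\mcH}{\mathscr{H}}
\newcommand{\mcK}{\mathscr{K}}
\newcommand{\mcL}{\mathscr{L}}
\newcommand{\mcM}{\mathscr{M}}
\newcommand{\mcO}{\mathscr{O}}
\newcommand{\mcV}{\mathscr{V}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfalpha}{\boldsymbol{\alpha}}
\newcommand{\bfbeta}{\boldsymbol{\beta}}
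\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bilinear forms with trace functions via finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the bounds of Fouvry, Kowalski, Michel and
  Sawin for type I and type II sums of trace functions with non-solvable
  monodromy, with the same ranges, exponents and uniformity.

  The main new point is that the independence of the affine translates
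  of a sheaf can be detected on a single finite cover of the line. There
  it follows from the fact that the automorphism group of a smooth
  affine curve is finite or metabelian. No structure theory of the
  monodromy group is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Short bilinear sums}

Many questions about primes or about moments of $L$-functions lead to
sums
\[
  \sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_nK(mn),
\]
where $K$ is a bounded function modulo a prime~$q$ and the coefficients
are essentially arbitrary. If $K$ is a trace function, Fourier analysis
and the Riemann Hypothesis over finite fields usually give cancellation
once $MN$ exceeds~$q$. Shorter ranges are much harder. They were reached
for particular kernels by Friedlander and Iwaniec~\cite{FI}, by Fouvry
and Michel~\cite{FM} and by Kowalski, Michel and Sawin~\cite{KMS1,KMS2}.
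Fouvry, Kowalski, Michel and Sawin~\cite{FKMS} then showed that a
qualitative condition on the monodromy is enough. The simplest form of
their result is the following.

\begin{theorem}[{\cite[Th.\,1.1]{FKMS}}]\label{th-simple}
  Let $K$ be the trace function of a middle-extension sheaf~$\mcF$
  on~$\Aa^1_{\Fq}$, pure of weight~$0$. Suppose that the geometric
  monodromy group of~$\mcF$ acts irreducibly, and is either infinite, or
  finite and non-solvable. For every $\delta>0$ there is
  $\eta=\eta(\delta)>0$ such that
  \[
    \sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_nK(mn)
    \ll \|\bfalpha\|_2\|\bfbeta\|_2(MN)^{1/2-\eta}
  \]
  whenever $q^{\delta}\leq M,N\leq q/2$ and $MN\geq q^{3/4+\delta}$. The
  implied constant depends only on~$\delta$ and on the
  complexity~$c(\mcF)$.
\end{theorem}

Our aim is to give a simpler proof of this result, and of the precise
version stated in Theorem~\ref{th-main}. The only earlier proof known to
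us is the one in~\cite{FKMS}.

A large part of that proof, \cite[\S\S\,3--6]{FKMS}, shows that the
pullbacks of~$\mcF$ by affine maps are independent outside of diagonal
situations. It extends the Goursat--Kolchin--Ribet method of
Katz~\cite[\S\,1.8]{ESDE}, and has two cases. For infinite monodromy, it
decomposes the Lie algebra into simple ideals. For finite monodromy, it
uses the solvable and perfect radicals and Jordan's theorem. In both
cases it constructs auxiliary sheaves, bounds their complexity, and
controls their affine symmetries by means of the $\ell$-adic Fourier
transform and a classification from~\cite{FKM}. We need none of these
steps. The changes are as follows.

\begin{itemize}
\item We reduce the sheaf modulo a high power of~$\ell$, and so obtain a
  \emph{finite} Galois cover of the line, whatever the monodromy group.
  The common part of this cover and an affine translate of it is
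  metabelian, with finitely many exceptions (Lemma~\ref{lm-covers}).
  Independence then follows by taking commutators
  (Proposition~\ref{pr-invariants}).

\item The degree of the cover is not controlled, so this argument gives
  no uniform bound for the number of exceptions. We do not try to make
  it quantitative. The exceptional locus has boundedly many irreducible
  components for general reasons, and this turns finiteness into a
  uniform bound (Proposition~\ref{pr-sop}).

\item Both types of sums are deduced from one moment bound for short
  sums, in which neither the coefficients nor the exponent~$c$ below
  appear (Proposition~\ref{pr-short}). We add up the contributions of
  all weights at once. This removes the need for the additional diagonal
  variety which is constructed for type II sums
  in~\cite[Prop.\,6.4 and \S\,9]{FKMS}.
\end{itemize}

\subsection{The general statement}

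We use the terminology of~\cite[Def.\,1.2]{FKMS}.

\begin{definition}
  A sheaf on~$\Aa^1_{\Fq}$ is \emph{non-solvable} if it is mixed of
  integral weights~$\leq 0$, generically pure of weight~$0$, and its
  geometric monodromy group acts irreducibly and is not solvable.
\end{definition}

\begin{theorem}[{\cite[Th.\,1.3]{FKMS}}]\label{th-main}
  Let $K$ be the trace function of a non-solvable middle-extension
  sheaf~$\mcF$ on~$\Aa^1_{\Fq}$. Let $c\neq0$, $l\geq 2$ and $N\geq1$ be
  integers, and let $\mcM\subset\Fqt$ have $M\geq1$ elements. Let
  $\bfalpha=(\alpha_m)_{m\in\mcM}$ and $\bfbeta=(\beta_n)_{n\sim N}$ be
  complex numbers, and let $\eps>0$.
  \begin{enumerate}
  \item If $10q^{1/l}\leq N\leq q^{1/2+1/(2l)}$, then
    \begin{equation}\label{eq-typeI}
      \sum_{m\in\mcM}\sum_{n\sim N}\alpha_mK(mn^c)\ll
      q^{\eps}\|\bfalpha\|_2M^{1/2}N
      \Bigl(\frac{q^{1+3/(2l)}}{MN^2}\Bigr)^{1/(2l)}.
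    \end{equation}
  \item If $10q^{3/(2l)}\leq N\leq q^{1/2+3/(4l)}$, then
    \begin{equation}\label{eq-typeII}
      \sum_{m\in\mcM}\sum_{n\sim N}\alpha_m\beta_nK(mn^c)\ll
      q^{\eps}\|\bfalpha\|_2\|\bfbeta\|_2(MN)^{1/2}
      \Bigl(\frac1M+\Bigl(\frac{q^{3/4+7/(4l)}}{MN}\Bigr)^{1/l}\Bigr)^{1/2}.
    \end{equation}
  \end{enumerate}
  The implied constants depend only on $\eps$, $c$, $l$ and~$c(\mcF)$.
\end{theorem}

\subsection{Relation to earlier work}

The overall strategy is that of~\cite{FKMS}, although no result of that
paper is assumed. The shift by $uv$ goes back to Vinogradov, Burgess and
Karatsuba, and was adapted to these sums in~\cite{FI,FM,KMS1,KMS2}.
Exchanging the order of summation in a moment, and deducing a
stratification from the result, is the method of Xu~\cite{Xu}, who
credits an insight of Larsen. Proposition~\ref{pr-xu} is a reformulation
of~\cite[Th.\,3.5]{Xu} and~\cite[Th.\,2.4]{FKMS}; we include its proof.
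The use of iterated commutators comes from~\cite[Prop.\,3.4]{FKMS}, and
before that from an argument of Serre~\cite[Lemma\,3.3]{Ribet}. The
count of diagonal tuples, with the exclusion of a bounded set of ratios
for type II sums, follows~\cite[\S\,6]{FKMS}. Reductions of trace
functions modulo~$\ell$ were studied, for a different purpose, by
Perret-Gentil~\cite{PG}.

Like~\cite{FKMS}, we rely on two general theories: Deligne's theory of
weights~\cite{WeilII} and Sawin's Quantitative Sheaf Theory~\cite{QST}.

\subsection{Outline of the paper}

\begin{itemize}
\item Section~\ref{sec-prelim} states the results that we quote, and
  proves Xu's principle.
\item Section~\ref{sec-curves} contains the new argument, and ends with
  an estimate for sums of products in one variable.
\item Section~\ref{sec-moments} deduces bounds for moments of complete
  sums, and then of short sums.
\item Section~\ref{sec-end} proves Theorems~\ref{th-main}
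  and~\ref{th-simple}.
\end{itemize}

\subsection*{Notation}

We write $e(z)=e^{2i\pi z}$, and $n\sim N$ means $N\leq n<2N$. Norms
$\|\cdot\|_p$ refer to counting measure. The letter $k$ always denotes a
finite extension of~$\Fq$ inside~$\bFq$, and $\Aff$ is the group of maps
$x\mapsto ax+b$ with non-zero \emph{slope}~$a$. The derived series of an
abstract group~$G$ is $G^{(0)}=G$, $G^{(n+1)}=[G^{(n)},G^{(n)}]$, and
$G$ is \emph{metabelian} if $G^{(2)}=1$.

Implied constants, and quantities called \emph{bounded}, may depend on
the complexity of the given sheaf or complex, on the integer~$n$ in
Sections~\ref{sec-prelim} and~\ref{sec-curves}, and on $l$, $c$, $\eps$
afterwards. They never depend on~$q$ or~$k$.

\section{Preliminaries on weights and complexity}\label{sec-prelim}

We fix a prime $\ell\neq q$ and identify $\bQl$ with~$\Cc$; weights
refer to this identification. Sheaves are constructible $\bQl$-sheaves,
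and complexes are objects of their bounded derived category. The trace
function of~$\mcK$ over~$k$ is $t_{\mcK}(x;k)$, and we omit $k$ when
$k=\Fq$. The degree of a variety is the sum of the degrees of its
geometric irreducible components.

Besides the trace formula, proper base change and the description of the
top cohomology group by coinvariants, we use the following facts.

\begin{enumerate}
\item[(W)] If a sheaf $\mcG$ is mixed of integral weights $\leq 0$, and
  $\pi$ is a morphism of varieties over a finite field, then
  $R^i\pi_!\mcG$ is mixed of integral weights $\leq i$. On a smooth
  connected variety, the irreducible constituents of a mixed lisse sheaf
  are pure. See~\cite[3.3.1, 3.3.10, 3.4.1]{WeilII}.

\item[(C)] A complex $\mcK$ on an affine space has a
  complexity~$c(\mcK)$. In bounded dimension, boundedness of the
  complexity is preserved by direct sums and tensor products, and by
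  $\pi^*$ and $R\pi_!$ for polynomial maps~$\pi$ of bounded degree. It
  implies that the stalks and the cohomology with compact support have
  bounded total dimension. See~\cite[Th.\,1.1, Th.\,6.8]{QST}.
  On~$\Aa^1$, the middle extension or the extension by zero of a lisse
  sheaf has bounded complexity if and only if its rank, its number of
  singularities and its Swan conductors are bounded;
  see~\cite[\S\,7]{QST}.

\item[(S)] Let $\mcK$ be a complex on~$\Aa^n_{\Fq}$. There is a chain of
  closed subvarieties $\Aa^n=X_0\supset\cdots\supset X_R=\emptyset$
  over~$\Fq$, with $R$ and all degrees bounded in terms of $n$
  and~$c(\mcK)$, such that each \emph{stratum} $X_i\setminus X_{i+1}$ is
  smooth and the cohomology sheaves of~$\mcK$ are lisse on it.
  See~\cite[Lemma\,6.26]{QST}.\footnote{\ A chain over~$\bFq$ gives one
    over~$\Fq$. Replace each $X_i$ by the intersection of its Galois
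    conjugates. This is cut out by polynomials of bounded degree, so it
    has bounded degree by B\'ezout's inequality. Each new stratum is
    locally contained in a conjugate of an old one, so the cohomology
    sheaves are lisse on it. Then remove singular loci repeatedly, which
    keeps the degrees bounded.}

\item[(B)] For a closed subvariety $X\subset\Aa^n_k$ and a non-empty set
  $\mcV\subset k$, we have
  $|X(k)\cap\mcV^n|\leq\deg(X)|\mcV|^{\dim X}$. See~\cite[\S\,1]{Xu}.
\end{enumerate}

If $P$ is a polynomial of bounded degree, then restricting a sheaf to
$\{P\neq0\}$ and extending by zero keeps the complexity bounded. Indeed,
this amounts to tensoring with $P^*j_!\bQl$, where
$j\colon\Gm\to\Aa^1$ is the inclusion.

We use Xu's principle in the following form.

\begin{proposition}\label{pr-xu}
  Let $t$ be the trace function of a complex $\mcK$ on~$\Aa^n_{\Fq}$
  which is mixed of integral weights. Let $h\geq1$ be an integer, and
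  let $A$, $C$ be real numbers such that
  \[
    \sum_{x\in k^n}|t(x;k)|^{2h}\leq C|k|^A
  \]
  for all~$k$. For any non-empty set $\mcV\subset\Fq$, we have
  \[
    \sum_{x\in\mcV^n}|t(x)|\ll\max_{j,w}\,|\mcV|^jq^{w/2},
  \]
  where $j$ and $w$ run over the integers with $0\leq j\leq n$ and
  $j+hw\leq A$.
\end{proposition}

\begin{proof}
  By (S), it suffices to bound the contribution of a connected
  component~$Z$ of a stratum. We may assume that $Z$ has an $\Fq$-point,
  so that it is geometrically irreducible, of dimension~$j$ say. On~$Z$,
  we decompose the cohomology sheaves into irreducible constituents and
  collect terms. This gives
  \[
    t=\sum_i a_it_{\mcA_i},\qquad \sum_i|a_i|\rk(\mcA_i)\ll1,
  \]
  where the $a_i$ are non-zero integers and the $\mcA_i$ are pure lisse
  sheaves, irreducible and pairwise non-isomorphic over~$\Fq$. We may
  assume that the sum is not empty. Let $w$ be the largest weight which
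  occurs. By~(B), the contribution of~$Z$ is $\ll|\mcV|^jq^{w/2}$, and
  it remains to prove that $j+hw\leq A$.

  Let $\mcA_i$ and $\mcA_{i'}$ have weight~$w$, and let $W$ be the space
  of geometric coinvariants of $\mcA_i\otimes\mcA_{i'}^{\vee}$. As
  $\nu=[k:\Fq]\to\infty$, the trace formula and (W) give
  \[
    |k|^{-j-w}\sum_{x\in Z(k)}t_{\mcA_i}(x;k)\ov{t_{\mcA_{i'}}(x;k)}
    =\Tr(\mathrm{Fr}_q^{\nu}\mid W)+o(1).
  \]
  The eigenvalues of Frobenius on~$W$ have modulus~$1$, so the Ces\`aro
  limit of the right-hand side is the multiplicity of the
  eigenvalue~$1$. A tensor product of irreducible representations is
  semisimple in characteristic~$0$ (Chevalley), so by Schur's lemma this
  multiplicity is $1$ if $i=i'$ and $0$ otherwise. Pairs involving a
  smaller weight contribute~$o(1)$. Hence
  \[
    |k|^{-j-w}\sum_{x\in Z(k)}|t(x;k)|^2
  \]
  has a Ces\`aro limit $\geq1$. By H\"older's inequality and the bound
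  $|Z(k)|\ll|k|^j$, the same expression is
  $\ll C^{1/h}|k|^{(A-j)/h-w}$. Therefore $j+hw\leq A$.
\end{proof}

\section{Around automorphisms of curves}\label{sec-curves}

Let $F=\bFq(x)$, let $F^s$ be a separable closure, and put
$\Gamma=\Gal(F^s/F)$. For each $\gamma\in\Aff(\bFq)$, we choose an
automorphism $\tilde\gamma$ of~$F^s$ which extends the substitution
$x\mapsto\gamma(x)$. If the generic fiber of a sheaf~$\mcG$ on~$\Aa^1$
is the representation $\rho$ of~$\Gamma$, then that of $\gamma^*\mcG$ is
\[
  \rho_{\gamma}(g)=\rho(\tilde\gamma^{-1}g\tilde\gamma).
\]

\subsection{Translates of a finite cover}

Let $C$ be a smooth connected affine curve over~$\bFq$. We recall why
$\Aut(C)$ \emph{is finite or metabelian}. An automorphism of~$C$ extends
to the smooth completion and permutes the points at infinity, which form
a finite non-empty set. Thus $\Aut(C)$ is finite if the genus is at
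least~$2$ (see~\cite{Schmid}), if the genus is~$1$
(see~\cite[IV.4.7]{Hartshorne}), or if the genus is~$0$ and there are at
least three points at infinity. The remaining curves are $\Aa^1$
and~$\Gm$, with the metabelian groups $\bFq\rtimes\bFq^{\times}$ and
$\bFq^{\times}\rtimes\Zz/2\Zz$.

\begin{lemma}\label{lm-covers}
  Let $L\subset F^s$ be a finite Galois extension of~$F$. For all but
  finitely many $\gamma\in\Aff(\bFq)$, the Galois group of
  $L\cap\tilde\gamma(L)$ over~$F$ is metabelian.
\end{lemma}

\begin{proof}
  Both $E=L\cap\tilde\gamma(L)$ and $E'=\tilde\gamma^{-1}(E)$ lie
  between $F$ and~$L$, so there are finitely many possible pairs
  $(E,E')$. Suppose that one pair arises from infinitely many~$\gamma$,
  and let $\gamma_0$ be one of them. The maps
  $\tilde\gamma\tilde\gamma_0^{-1}$ are then infinitely many distinct
  $\bFq$-automorphisms of~$E$. They preserve $\bFq[x]$, and hence its
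  integral closure $R$ in~$E$. So the smooth affine curve $C=\Spec(R)$
  has infinitely many automorphisms. It follows that $\Aut(C)$ is
  metabelian, and so is its subgroup $\Gal(E/F)$.
\end{proof}

\subsection{Vanishing of invariants}

We consider continuous representations $\rho$ of~$\Gamma$ on
finite-dimensional $\bQl$-vector spaces such that
\begin{equation}\label{eq-hyp}
  \text{for every $n\geq0$, the group $\rho(\Gamma^{(n)})$ fixes no
    non-zero vector.}
\end{equation}

\begin{proposition}\label{pr-invariants}
  Let $\rho$ satisfy~\eqref{eq-hyp} and let $n\geq2$. There is a finite
  set $T_0\subset\Aff(\bFq)$ such that
  \[
    \rho\otimes\rho_{\gamma_2}\otimes\cdots\otimes\rho_{\gamma_n}
  \]
  has no non-zero invariant vector if none of
  $\gamma_2,\ldots,\gamma_n$ lies in~$T_0$.
\end{proposition}

\begin{proof}
  After a change of basis, $\rho$ takes values in $\GL_r(\mcO)$, where
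  $\mcO$ is the ring of integers of a finite extension
  of~$\mathbf{Q}_{\ell}$. Let $\lambda$ be a uniformizer. For $a\geq1$,
  consider the set of vectors in $\mcO^r\setminus\lambda\mcO^r$ which
  are fixed modulo~$\lambda^a$ by~$\Gamma^{(n)}$. These sets are compact
  and decreasing, and their intersection is empty by~\eqref{eq-hyp}. We
  may therefore fix $a$ such that
  \begin{equation}\label{eq-level}
    \text{every vector of $\mcO^r$ fixed modulo $\lambda^a$ by
      $\Gamma^{(n)}$ lies in $\lambda\mcO^r$.}
  \end{equation}

  Let $\bar\rho$ be the reduction of~$\rho$ modulo~$\lambda^a$. Its
  image is the Galois group $Q$ of a finite extension $L/F$. Let $T_0$
  be the set of exceptions in Lemma~\ref{lm-covers}, and let
  $\gamma_2,\ldots,\gamma_n\notin T_0$. The kernel of $\rho_{\gamma_j}$
  modulo~$\lambda^a$ is the normal subgroup
  $H_j=\Gal(F^s/\tilde\gamma_j(L))$, and by the choice of~$T_0$ we have
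  \[
    \bar\rho(H_j)=\Gal\bigl(L/(L\cap\tilde\gamma_j(L))\bigr)\supset Q^{(2)}.
  \]
  Since $H\cap H'\supset[H,H']$ for normal subgroups $H$ and~$H'$, and
  since $[Q^{(j)},Q^{(2)}]\supset Q^{(j+1)}$ for $j\geq2$, induction
  on~$j$ gives $\bar\rho(H_2\cap\cdots\cap H_j)\supset Q^{(j)}$. In
  particular, $H=H_2\cap\cdots\cap H_n$ satisfies
  \begin{equation}\label{eq-comm}
    \bar\rho(H)\supset Q^{(n)}=\bar\rho(\Gamma^{(n)}).
  \end{equation}

  Suppose that there is a non-zero invariant tensor. We may take it in
  $(\mcO^r)^{\otimes n}$ and not divisible by~$\lambda$. Write it as
  $\sum_iw_i\otimes e_i$, where $w_i\in\mcO^r$ and $(e_i)$ is the
  standard basis of the product of the last $n-1$ factors.
  Modulo~$\lambda^a$, the group $H$ fixes each~$e_i$, so it also fixes
  each~$w_i$. By~\eqref{eq-comm} and~\eqref{eq-level}, all the $w_i$ are
  divisible by~$\lambda$, which is a contradiction.
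\end{proof}

\subsection{Sums of products}

\begin{definition}
  Let $\mcF$ be the extension by zero of a lisse sheaf~$\mcL$, pure of
  weight~$0$, on a dense open subset of~$\Aa^1_{\Fq}$. Let $\mcF^{\vee}$
  be the extension by zero of the dual of~$\mcL$. We call $\mcF$
  \emph{admissible} if the generic fiber of $\mcF\oplus\mcF^{\vee}$
  satisfies~\eqref{eq-hyp}.
\end{definition}

If such a sheaf has trace function~$K$, then $K$ is bounded. The sheaf
$\mcF^{\vee}$ has bounded complexity and trace function~$\ov K$.

\begin{proposition}\label{pr-sop}
  Let $\mcF$ be admissible with trace function~$K$, and let $n\geq2$.
  There is a set $T\subset\Aff(\bFq)$ of bounded size, stable under
  $\Gal(\bFq/\Fq)$, with the following property. For all~$k$, all
  $\gamma_1,\ldots,\gamma_n\in\Aff(k)$ and all
  $K_1,\ldots,K_n\in\{K,\ov K\}$, we have
  \[
    \sum_{x\in k}\prod_{i=1}^nK_i(\gamma_i(x);k)\ll|k|^{1/2},
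  \]
  unless for every $i$ there is some $j\neq i$ with
  $\gamma_j\gamma_i^{-1}\in T$.
\end{proposition}

\begin{proof}
  Put $\mcG=\mcF\oplus\mcF^{\vee}$, and view $\Aff^{n-1}$ as an open
  subset of~$\Aa^{2n-2}$. On $\Aff^{n-1}\times\Aa^1$, take the tensor
  product of the pullbacks of~$\mcG$ by
  $x,\gamma_2(x),\ldots,\gamma_n(x)$. Its direct image with compact
  support on~$\Aa^{2n-2}$ is a complex~$\mcK$ of bounded complexity,
  by~(C). The stalk of $\mcH^2(\mcK)$ at $(\gamma_2,\ldots,\gamma_n)$ is
  \begin{equation}\label{eq-h2}
    H^2_c\bigl(\Aa^1_{\bFq},
    \mcG\otimes\gamma_2^*\mcG\otimes\cdots\otimes\gamma_n^*\mcG\bigr).
  \end{equation}
  By~(S), the set where this group is non-zero is a union of geometric
  components of strata. These are boundedly many irreducible
  varieties~$Z$, which are permuted by the Galois group.

  Up to a Tate twist, \eqref{eq-h2} is the space of coinvariants of a
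  self-dual representation, so it vanishes when the invariants do. By
  Proposition~\ref{pr-invariants}, each $Z$ is therefore covered by the
  finitely many closed sets $\{\gamma_j=\tau\}$, with $2\leq j\leq n$
  and $\tau\in T_0$. Being irreducible, it lies in one of them. In other
  words, one of the coordinates $\gamma_j$ is constant on~$Z$.

  Let $T$ be the set of all $\tau$ such that some coordinate is
  constantly equal to~$\tau$ on some~$Z$. This set is Galois-stable.
  Each $Z$ contributes at most $n-1$ elements, so its size is bounded.
  Moreover, \eqref{eq-h2} vanishes if
  $\gamma_2,\ldots,\gamma_n\notin T$.

  Suppose now that, for some~$i$, we have $\gamma_j\gamma_i^{-1}\notin T$
  for all $j\neq i$. After renumbering and changing the variable, we may
  assume that $i=1$ and that $\gamma_1$ is the identity. The summand is
  then the trace function of a direct factor of the sheaf
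  in~\eqref{eq-h2}, whose $H^2_c$ vanishes. The bound follows from the
  trace formula, (W) and~(C).
\end{proof}

\begin{remark}
  Our set $T$ depends on~$n$ and is not explicit, whereas the set
  in~\cite[Prop.\,3.7]{FKMS} is described in terms of auxiliary sheaves
  and serves for all~$n$. This makes no difference for
  Theorem~\ref{th-main}, where $n$ is bounded in terms of~$l$.
\end{remark}

\section{Moment estimates for admissible sheaves}\label{sec-moments}

In this section, $\mcF$ is admissible with trace function~$K$. We fix
$l\geq2$ and $d\in\{2,3\}$; the value $d=2$ will serve for type I sums,
and $d=3$ for type II sums. Put $h=\lceil l/d\rceil$. Let $T$ be the set
given by Proposition~\ref{pr-sop} for $2h(d-1)$ factors, and let $D$ be
the set of slopes of the elements of $T\cup T^{-1}$. We define
\begin{align*}
  S(k)&=k^{\times}, & K_s(x;k)&=K(sx;k) &&\text{if } d=2,\\
  S(k)&=\{(s_1,s_2)\in(k^{\times})^2\mid s_1/s_2\notin D\}, &
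  K_s(x;k)&=K(s_1x;k)\ov{K(s_2x;k)} &&\text{if } d=3.
\end{align*}
Since $D$ is Galois-stable and of bounded size, $S$ is the open subset
of~$\Aa^{d-1}$ where a polynomial over~$\Fq$ of bounded degree does not
vanish. Multiplication by $u\in k^{\times}$ permutes $S(k)$, and
$K_s(ux;k)=K_{us}(x;k)$.

\subsection{Complete sums}

For $\bfv\in k^{2l}$, we consider the sum in $d$ variables
\[
  \Sigma(\bfv;k)=\sum_{r\in k}\sum_{s\in S(k)}
  \prod_{i=1}^lK_s(r+v_i;k)\ov{K_s(r+v_{i+l};k)}.
\]

\begin{lemma}\label{lm-moment}
  For all $k$, we have
  \[
    \sum_{\bfv\in k^{2l}}|\Sigma(\bfv;k)|^{2h}\ll|k|^{2dh+l}.
  \]
\end{lemma}

\begin{proof}
  Expanding the power and summing first over~$\bfv$, we see that the
  moment equals
  \begin{equation}\label{eq-dual}
    \sum_{(r_i,s_i)_i\in(k\times S(k))^{2h}}\
    \Bigl|\sum_{v\in k}\prod_{i=1}^hK_{s_i}(r_i+v;k)
    \ov{K_{s_{i+h}}(r_{i+h}+v;k)}\Bigr|^{2l}.
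  \end{equation}
  Let $s_{i,a}$, for $1\leq a\leq d-1$, be the coordinates of~$s_i$.
  Proposition~\ref{pr-sop} applies to the inner sum, with the $2h(d-1)$
  maps $\gamma_{i,a}(v)=s_{i,a}(r_i+v)$. So this sum is $\ll|k|^{1/2}$,
  unless every index $(i,a)$ has a partner $(j,b)\neq(i,a)$ such that
  \begin{equation}\label{eq-partner}
    \gamma_{j,b}\gamma_{i,a}^{-1}\colon
    x\longmapsto\frac{s_{j,b}}{s_{i,a}}\,x+s_{j,b}(r_j-r_i)
  \end{equation}
  belongs to~$T$. In that case $j\neq i$, by the definition of~$S$.

  To count these exceptional tuples, we fix all the partners and all the
  maps~\eqref{eq-partner}; there are boundedly many choices. Joining
  partners gives a graph on the indices $(i,a)$, and a graph on the
  indices~$i$. Every connected component of either graph has at least
  two vertices, so they have at most $h(d-1)$ and $h$ components
  respectively. By~\eqref{eq-partner}, one value $s_{i,a}$ in each
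  component of the first graph determines all the $s_{i,a}$. After this,
  one value $r_i$ in each component of the second determines all
  the~$r_i$. Hence there are $\ll|k|^{dh}$ exceptional tuples, and for
  these we bound the inner sum trivially.

  It follows that \eqref{eq-dual} is $\ll|k|^{2dh+l}+|k|^{dh+2l}$, and
  the first term dominates since $dh\geq l$.
\end{proof}

\begin{lemma}\label{lm-box}
  If $\mcV\subset\Fq$ and $1\leq|\mcV|\leq q^{d/(2l)}$, then
  \[
    \sum_{\bfv\in\mcV^{2l}}|\Sigma(\bfv)|\ll q^{3d/2+(d-1)^2/(2l)}.
  \]
\end{lemma}

\begin{proof}
  The summand in $\Sigma(\bfv;k)$ is the trace function of a tensor
  product of pullbacks of $\mcF$ and~$\mcF^{\vee}$ to
  $\Aa^{2l}\times\Aa^1\times S$, by polynomials of degree~$2$. By the
  trace formula, (W) and~(C), the function $\Sigma$ is therefore the
  trace function of a complex on~$\Aa^{2l}$ which is mixed of integral
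  weights and has bounded complexity.

  By Lemma~\ref{lm-moment} and Proposition~\ref{pr-xu}, it suffices to
  bound the exponent $dj/(2l)+w/2$ for integers $j$, $w$ such that
  \[
    j\leq2l,\qquad j\leq l+(2d-w)h.
  \]
  If $w\leq d$, the first condition shows that the exponent is at
  most~$3d/2$. If $w\geq d+1$, the second gives
  \[
    \frac{dj}{2l}+\frac w2\leq\frac{3d}{2}+\frac{(2d-w)(dh-l)}{2l}
    \leq\frac{3d}{2}+\frac{(d-1)^2}{2l},
  \]
  because $0\leq dh-l\leq d-1$.
\end{proof}

\subsection{Short sums}

For $s\in S(\Fq)$, let
\[
  B(s)=\sum_{n\sim N}K_s(n).
\]

\begin{proposition}\label{pr-short}
  If $10q^{d/(2l)}\leq N\leq q^{1/2+d/(4l)}$, then for any $\eps>0$ we
  have
  \[
    \sum_{s\in S(\Fq)}|B(s)|^{2l}\ll
    N^{2l-2}\,q^{d/2+(d^2-d+1)/(2l)+\eps}.
  \]
\end{proposition}

\begin{proof}
  Put $V=\lfloor q^{d/(2l)}\rfloor$ and $U=\lfloor N/(10V)\rfloor$. The
  assumptions imply
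  \[
    U\geq1,\qquad N/20\leq UV\leq N/10,\qquad 3UN<q.
  \]
  For $r\in\Fq$ and $s\in S(\Fq)$, let
  \[
    \Phi(r,s)=\max_J\Bigl|\sum_{v\in J}K_s(r-v)\Bigr|,
  \]
  where $J$ runs over the intervals of integers in $[1,V]$. For
  $1\leq u\leq U$ and $1\leq v\leq V$, a shift of the variable gives
  \[
    B(s)=\sum_{\substack{1\leq n\leq3N\\n-uv\sim N}}K_{us}(\ov un-v),
  \]
  where $\ov u$ is the inverse of~$u$ modulo~$q$. We sum over $u$
  and~$v$. For given $u$ and~$n$, the condition $n-uv\sim N$ restricts
  $v$ to an interval, so that
  \[
    UV|B(s)|\leq\sum_{u\leq U}\sum_{n\leq3N}\Phi(\ov un,us).
  \]
  Let $\nu(r)$ be the number of pairs $(u,n)$ in this sum with
  $\ov un=r$. Since $s\mapsto us$ permutes $S(\Fq)$, the inequalities of
  Minkowski and H\"older give
  \begin{equation}\label{eq-shift}
    UV\|B\|_{2l}\leq\sum_{r}\nu(r)\|\Phi(r,\cdot)\|_{2l}
    \leq\Bigl(\sum_r\nu(r)^2\Bigr)^{1-1/(2l)}\|\Phi\|_{2l},
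  \end{equation}
  where we used that $\nu(r)^{2l/(2l-1)}\leq\nu(r)^2$ for the
  integer~$\nu(r)$.

  The sum $\sum_r\nu(r)^2$ counts the solutions of
  $u_1n_2\equiv u_2n_1\pmod q$. Since $3UN<q$, this congruence is an
  equality, and by the divisor bound there are $\ll q^{\eps}UN$
  solutions.

  To bound $\Phi$, put
  $\Phi_{\theta}(r,s)=\sum_{v=1}^Ve(\theta v)K_s(r-v)$. Detecting the
  condition $v\in J$ by additive characters, we get
  \[
    \Phi(r,s)\leq\int_{-1/2}^{1/2}
    \min\Bigl(V,\frac{1}{2|\theta|}\Bigr)|\Phi_{\theta}(r,s)|\,d\theta,
  \]
  and hence
  $\|\Phi\|_{2l}\ll(\log q)\sup_{\theta}\|\Phi_{\theta}\|_{2l}$. We
  expand the $2l$-th power and apply Lemma~\ref{lm-box} with
  $\mcV=\{-1,\ldots,-V\}$, obtaining
  \[
    \|\Phi_{\theta}\|_{2l}^{2l}\leq\sum_{\bfv\in\mcV^{2l}}|\Sigma(\bfv)|
    \ll q^{3d/2+(d-1)^2/(2l)}.
  \]

  After renaming~$\eps$, the inequality~\eqref{eq-shift} now gives
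  \[
    \|B\|_{2l}^{2l}\ll\frac{(UN)^{2l-1}}{(UV)^{2l}}\,
    q^{3d/2+(d-1)^2/(2l)+\eps}.
  \]
  The first factor is
  $\ll N^{2l-2}V^{1-2l}\ll N^{2l-2}q^{-d+d/(2l)}$, and the result
  follows.
\end{proof}

\section{Conclusion of the proof}\label{sec-end}

\subsection{Reduction to admissible sheaves and $c=1$}

We take the data of Theorem~\ref{th-main}. The function $K$ is bounded,
so the theorem is trivial for bounded~$q$, and we assume that $q>|c|$.
In both parts, the conditions on~$N$ give $N^2\leq qN/10$. Thus the
integers $n\sim N$ are distinct and non-zero modulo~$q$.

\begin{lemma}\label{lm-admissible}
  For $a\in\Fqt$, there is an admissible sheaf of bounded complexity
  whose trace function is equal to $K(ax^c)$ for all but boundedly many
  $x\in\Fqt$.
\end{lemma}

\begin{proof}
  Let $U$ be the largest open subset of~$\Aa^1$ on which $\mcF$ is
  lisse. There $\mcF$ is irreducible, hence pure of weight~$0$ by~(W).
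  Define $\varphi\colon\Gm\to\Aa^1$ by $\varphi(x)=ax^c$, and extend
  $\varphi^*\mcF$ by zero from $\varphi^{-1}(U)$ to~$\Aa^1$. By~(C),
  this sheaf has bounded complexity and the required trace function.

  Let $\rho$ be the generic fiber of~$\mcF$, or its dual. The Zariski
  closure of a solvable group is solvable, so $\rho(\Gamma^{(n+1)})$ is
  a non-trivial normal subgroup of~$\rho(\Gamma)$ for every~$n$. Its
  fixed vectors form a proper subrepresentation of~$\rho$, which is zero
  since $\rho$ is irreducible. Pulling back by~$\varphi$ amounts to
  restricting $\rho$ to the subgroup~$\Gamma_1$ which fixes a cyclic
  extension of~$F$. We have $\Gamma_1\supset\Gamma^{(1)}$, hence
  $\Gamma_1^{(n)}\supset\Gamma^{(n+1)}$, and \eqref{eq-hyp} follows.
\end{proof}

The right-hand sides of \eqref{eq-typeI} and~\eqref{eq-typeII} increase
with~$M$. Splitting $\mcM$ into at most $|c|$ parts, we may therefore
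assume that it lies in one coset $a(\Fqt)^c$. For each $m\in\mcM$, we
choose one $\mu$ with $m=a\mu^c$. Then $K(mn^c)=K(a(\mu n)^c)$, and
$\mu$ runs over a subset of~$\Fqt$ of the same size as~$\mcM$.

We now replace $K(ax^c)$ by the trace function in
Lemma~\ref{lm-admissible}. For each exceptional~$x$, either variable
determines the other in the equation $\mu n=x$. By the Cauchy--Schwarz
inequality, the bilinear form changes by
$O(\|\bfalpha\|_2\|\bfbeta\|_2)$, where $\beta_n=1$ for type I sums.
This is acceptable in~\eqref{eq-typeII}, and also in~\eqref{eq-typeI}
since $N^{1/2}\leq N^{1-1/l}$.

\subsection{Proof of Theorem~\ref{th-main}}

We may now assume that $c=1$ and that $K$ is the trace function of an
admissible sheaf.

For type I sums we take $d=2$. By H\"older's inequality and
Proposition~\ref{pr-short},
\[
  \Bigl|\sum_{m\in\mcM}\alpha_mB(m)\Bigr|
  \leq\|\bfalpha\|_2M^{1/2-1/(2l)}\|B\|_{2l}
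  \ll q^{\eps}\|\bfalpha\|_2M^{1/2}N
  \Bigl(\frac{q^{1+3/(2l)}}{MN^2}\Bigr)^{1/(2l)},
\]
which is~\eqref{eq-typeI}.

For type II sums we take $d=3$. The Cauchy--Schwarz inequality gives
\[
  \Bigl|\sum_{m\in\mcM}\sum_{n\sim N}\alpha_m\beta_nK(mn)\Bigr|^2
  \leq\|\bfbeta\|_2^2\sum_{m_1,m_2\in\mcM}|\alpha_{m_1}\alpha_{m_2}|\,
  \Bigl|\sum_{n\sim N}K(m_1n)\ov{K(m_2n)}\Bigr|.
\]
Since $D$ has bounded size, the pairs with $m_1/m_2\in D$ contribute
$\ll N\|\bfalpha\|_2^2$ to the sum over $m_1$ and~$m_2$. For the other
pairs, the inner sum is $B(m_1,m_2)$. By H\"older's inequality and
Proposition~\ref{pr-short}, they contribute at most
\[
  \|\bfalpha\|_2^2\,M^{1-1/l}\|B\|_{2l}
  \ll q^{\eps}\|\bfalpha\|_2^2\,MN
  \Bigl(\frac{q^{3/2+7/(2l)}}{M^2N^2}\Bigr)^{1/(2l)}.
\]
Adding the two contributions and taking the square root, we
obtain~\eqref{eq-typeII}. \qed

\subsection{Proof of Theorem~\ref{th-simple}}

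If the geometric monodromy group is infinite, its identity component is
a non-trivial semisimple group~\cite[1.3.9]{WeilII}. The weights at the
singular points are integers $\leq0$ by~\cite[\S\,1.8]{WeilII}. So
$\mcF$ is non-solvable in both cases.

Fix an integer $l\geq\max(2,4/\delta)$. We may assume that $q$ is large
in terms of~$\delta$ and, by symmetry, that $N\leq M$. Then
$N\geq10q^{3/(2l)}$. If also $N\leq q^{1/2+3/(4l)}$, then
\eqref{eq-typeII} applies. Since $7/(4l)\leq\delta/2$, it improves on
the bound $\|\bfalpha\|_2\|\bfbeta\|_2(MN)^{1/2}$ by a
factor~$q^{\eps-\delta/(4l)}$.

Otherwise $(MN)^{1/2}>q^{1/2+3/(4l)}$, and we use the classical
argument. Every Kummer twist of~$\mcF$ is geometrically irreducible of
rank at least~$2$. By (W) and~(C), we have
$\sum_{x\in\Fqt}K(x)\chi(x)\ll q^{1/2}$ for all multiplicative
characters~$\chi$. Expanding $K$ in these characters, and using the
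Cauchy--Schwarz inequality and Parseval's formula, we find that the
bilinear form is
\[
  \ll q^{1/2}\|\bfalpha\|_2\|\bfbeta\|_2
  \leq q^{-3/(4l)}\|\bfalpha\|_2\|\bfbeta\|_2(MN)^{1/2}.
\]
In both cases we save a power of~$q$ which depends only on~$\delta$.
Since $MN\leq q^2$, the theorem follows. \qed

\end{document}
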